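\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\xb}{\bm x}
\newcommand{\yb}{\bm y}
\newcommand{\zb}{\bm z}
\newcommand{\nub}{\bm\nu}
\newcommand{\phib}{\bm\phi}
\newcommand{\Hn}{\mathcal{H}_{\nub}}
\newcommand{\Gp}{\mathcal{G}^{\nub}_w}
\newcommand{\Gd}{\mathfrak{G}^{\nub}_w}
\newcommand{\Dm}{\mathcal{D}^{-\nub}_w}
\newcommand{\Swp}{\mathcal{S}^{\nub,p}_w(\Om)}

\title[Poincar\'e inequality for half-ball gradients]{Nonlocal half-ball gradients: a short proof of the Poincar\'e inequality and its dependence on the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

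\begin{document}

\begin{abstract}
This note gives a short proof of the Poincar\'e inequality of Han and Tian for the nonlocal half-ball gradient with zero Dirichlet condition. The inequality is read off from the definition of the distributional gradient, tested against one suitably translated function. The argument involves no Fourier analysis, no compact operator and no approximation in the nonlocal energy space, and it treats integrable and singular kernels together. It applies to every bounded open set and every exponent $1\le p\le\infty$. The constant is explicit, and for radial kernels its dependence on the kernel is optimal up to a factor determined by the domain.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Nonlocal gradients replace the derivative of a function by a weighted average of its differences. They are used in peridynamics \cite{Silling} and in other models whose solutions need not be differentiable. Boundary value problems built on such an operator are stable when the nonlocal gradient controls the function, that is, when a Poincar\'e inequality holds.

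Whether it holds depends on the shape of the interaction. On a full ball, stability is obtained from kernels that are sufficiently singular \cite{BMS,DuTian}, and it fails for integrable antisymmetric kernels \cite{FossPieper}. Lee and Du \cite{LeeDu} found, for periodic functions, that no singularity is needed if the interaction is restricted to a half-ball. Han and Tian \cite{HanTian} then treated the Dirichlet problem. Their main theorem states that the distributional half-ball gradient $\Gd$, with kernel $w$ and direction $\nub$, satisfies
\begin{equation}\label{eq:HT}
\|u\|_{L^2(\Om)}\le \Pi(w,\Om,\nub)\,\|\Gd u\|_{L^2(\R^d;\R^d)}
\end{equation}
for every $u\in L^2(\R^d)$ that vanishes outside a bounded domain $\Om$ and has $\Gd u\in L^2$.

Their proof has two stages. Integrable kernels with compact support are treated by contradiction \cite[Theorem 4.1]{HanTian}, using injectivity of the gradient, weak lower semicontinuity and compactness of a convolution operator. Other kernels are reduced to these by comparing Fourier symbols in three frequency ranges and applying a density theorem for the energy space \cite[Theorem 5.1]{HanTian}. The second stage assumes that $\Om$ has a continuous boundary and that $w$ has a finite first moment or an exact power tail. Han, Mengesha and Tian \cite{HMT} later obtained uniform versions of \eqref{eq:HT} along certain sequences of kernels, from finer symbol estimates and compactness theorems. The closest direct argument that we know is that of Foss \cite{Foss}. He uses a weight function to prove $L^p$ inequalities with explicit constants for scalar operators with integrable kernels, and his first example is the average of differences over a half-ball.

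The contribution of this note is a proof of \eqref{eq:HT} that takes less than a page from the definitions. We correlate $u$ with a test function, touch the resulting continuous function from above by a ramp, and apply the definition of $\Gd u$ to the test function translated to the touching point. The assumptions on the boundary and on the tail of the kernel turn out to be unnecessary. The same lines give the $L^p$ inequality and determine how the constant depends on the kernel. Both were raised as open questions in \cite[Section 7]{HanTian}.

The ingredients have classical sources. Passing from a supremum estimate to an $L^p$ estimate by convolution with a dual function is the device used by Stein \cite{Stein} for the Landau--Kolmogorov inequality. Comparison with a barrier is the usual way to bound solutions of nonlocal Dirichlet problems; see \cite[Section 5]{RosOton} and \cite{Rutkowski}. The sign of the $\nub$-component of the kernel is already used, at the level of the Fourier symbol, in \cite[Proposition 2.2]{HanTian}. Finally, our constant has the form of Erickson's bound for a renewal function in terms of a truncated mean \cite{Erickson}. What we add is the observation that these ideas together prove the whole theorem. No result of the cited papers is used in our proofs.

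{\it Outline of the paper}.
Section~\ref{sec:operators} recalls the operators and the function space. The Poincar\'e inequality is proved in Section~\ref{sec:poincare}. In Section~\ref{sec:application} we apply it to find the size of the best constant, and Section~\ref{sec:conclusion} comments on the scope of the method.

\section{Half-ball operators and function spaces}\label{sec:operators}

We follow the notation of \cite{HanTian}. Fix a unit vector $\nub\in\R^d$, $d\ge1$, and let $\Hn:=\{\zb\in\R^d:\zb\cdot\nub\ge0\}$. Throughout, $\Om\subset\R^d$ is a nonempty bounded open set, $1\le p\le\infty$, and $p'$ is the conjugate exponent. The kernel is a measurable function $w$ such that
\begin{equation}\label{eq:kernel}
w\ge0,\qquad w(-\zb)=w(\zb),\qquad 0<M_w:=\int_{\R^d}\min(1,|\zb|)\,w(\zb)\,d\zb<\infty .
\end{equation}
Every kernel considered in \cite{HanTian} satisfies \eqref{eq:kernel}. There $w$ is in addition radial and positive near the origin.

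\begin{defn}
The \textbf{half-ball gradient} of a function $u$ and the \textbf{half-ball divergence} of a field $\phib\in C_c^\infty(\R^d;\R^d)$ are
\begin{align}
\Gp u(\xb)&:=\int_{\Hn}\frac{\zb}{|\zb|}\,\bigl(u(\xb+\zb)-u(\xb)\bigr)\,w(\zb)\,d\zb,\label{eq:grad}\\
\Dm\phib(\xb)&:=\int_{\Hn}\frac{\zb}{|\zb|}\cdot\bigl(\phib(\xb)-\phib(\xb-\zb)\bigr)\,w(\zb)\,d\zb,\label{eq:div}
\end{align}
the first wherever the integral converges.
\end{defn}

Since $|\phib(\xb)-\phib(\xb-\zb)|\le C_{\phib}\min(1,|\zb|)$, the integral in \eqref{eq:div} converges absolutely and is bounded in $\xb$. The substitution $\zb\mapsto-\zb$ shows that it equals the principal value integral over $\mathcal H_{-\nub}$ used in \cite{HanTian}.

\begin{defn}
The \textbf{distributional half-ball gradient} of $u\in L^1(\R^d)$ is given by
\begin{equation}\label{eq:dist}
\langle\Gd u,\phib\rangle:=-\int_{\R^d}u(\yb)\,\Dm\phib(\yb)\,d\yb,\qquad \phib\in C_c^\infty(\R^d;\R^d).
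\end{equation}
The associated \textbf{energy space} is
\[
\Swp:=\{u\in L^p(\R^d):\ u=0\text{ a.e.\ in }\R^d\setminus\Om,\ \ \Gd u\in L^p(\R^d;\R^d)\}.
\]
\end{defn}

An $L^p$ function vanishing outside $\Om$ is integrable, so \eqref{eq:dist} applies to it. For $p=2$ this is the space $\mathcal S_w^{\nub}(\Om)$ of \cite{HanTian}.

\section{The Poincar\'e inequality for all admissible kernels}\label{sec:poincare}

We need three pieces of notation: the width of $\Om$ in the direction $\nub$, the $\nub$-component of the kernel in \eqref{eq:grad}, and a truncated moment of that component:
\[
\ell:=\sup_{\xb,\yb\in\Om}(\xb-\yb)\cdot\nub,\qquad
k(\zb):=\frac{\zb\cdot\nub}{|\zb|}\,w(\zb),\qquad
m:=\int_{\Hn}\min\Bigl(1,\frac{\zb\cdot\nub}{\ell}\Bigr)k(\zb)\,d\zb .
\]
Then $0<\ell<\infty$ and $k\ge0$ on $\Hn$. By \eqref{eq:kernel}, $m$ is finite. It is positive because $w$ is even and does not vanish almost everywhere.

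\begin{thm}[Poincar\'e inequality]\label{thm:main}
Let $w$ satisfy \eqref{eq:kernel}, let $\Om\subset\R^d$ be a nonempty bounded open set, and let $1\le p\le\infty$. Then for all $u\in\Swp$,
\begin{equation}\label{eq:main}
\|u\|_{L^p(\Om)}\le\frac2m\,\|\nub\cdot\Gd u\|_{L^p(\R^d)}\le\frac2m\,\|\Gd u\|_{L^p(\R^d;\R^d)} .
\end{equation}
\end{thm}

The proof rests on the following fact about continuous functions, in which the kernel does not appear.

\begin{lem}\label{lem:touch}
Let $F\in C_c(\R^d)$ satisfy $F(\bm0)>0$ and $\supp F\subset\{\xb:\xb\cdot\nub\le\ell\}$. Then there is a point $\xb_0$ such that
\begin{equation}\label{eq:touch}
F(\xb_0)-F(\xb_0+\zb)\ge\frac{F(\bm0)}2\min\Bigl(1,\frac{\zb\cdot\nub}{\ell}\Bigr),\qquad\forall\,\zb\in\Hn .
\end{equation}
\end{lem}

\begin{proof}
The ramp $b(\xb):=\max(2-\xb\cdot\nub/\ell,\,0)$ is at least $1$ on $\supp F$. Let $c$ be the maximum of $F/b$ on $\supp F$, attained at $\xb_0$. Then $c\ge F(\bm0)/2>0$, and $F\le cb$ on all of $\R^d$ with equality at $\xb_0$. Hence for $\zb\in\Hn$,
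\[
F(\xb_0)-F(\xb_0+\zb)\ge c\,\bigl(b(\xb_0)-b(\xb_0+\zb)\bigr)=c\,\min\Bigl(b(\xb_0),\frac{\zb\cdot\nub}{\ell}\Bigr).
\]
Since $b(\xb_0)\ge1$, this gives \eqref{eq:touch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The norm $\|u\|_{L^p(\Om)}$ is the supremum of $\int u\varphi$ over all $\varphi\in C_c^\infty(\Om)$ with $\|\varphi\|_{L^{p'}}\le1$. Fix such a $\varphi$, which we may assume has $\int u\varphi>0$, and set
\[
F(\xb):=\int_{\R^d}u(\yb)\,\varphi(\yb-\xb)\,d\yb .
\]
This function is continuous, and $F(\bm0)=\int u\varphi$. It vanishes outside the bounded set $\Om-\Om$, on which $\xb\cdot\nub\le\ell$. Let $\xb_0$ be the point given by Lemma~\ref{lem:touch}, and take $\phib(\yb):=\varphi(\yb-\xb_0)\,\nub$. By \eqref{eq:div},
\[
\Dm\phib(\yb)=\int_{\Hn}\bigl(\varphi(\yb-\xb_0)-\varphi(\yb-\xb_0-\zb)\bigr)k(\zb)\,d\zb .
\]
We insert this in \eqref{eq:dist}. The resulting integrand is dominated by the integrable function $C_\varphi|u(\yb)|\min(1,|\zb|)w(\zb)$, so Fubini's theorem and \eqref{eq:touch} give
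\[
-\int_{\R^d}\nub\cdot\Gd u(\yb)\,\varphi(\yb-\xb_0)\,d\yb
=\int_{\Hn}\bigl(F(\xb_0)-F(\xb_0+\zb)\bigr)k(\zb)\,d\zb
\ge\frac m2\int_\Om u\varphi .
\]
By H\"older's inequality the left side is at most $\|\nub\cdot\Gd u\|_{L^p(\R^d)}$. Taking the supremum over $\varphi$ proves \eqref{eq:main}.
\end{proof}

\begin{rem}
The case $p=2$ contains both Theorem 4.1 and Theorem 5.1 of \cite{HanTian}, with $\Pi=2/m$. The first of these also records that $\Gd u=\Gp u\in L^2$ when $w$ is integrable. This routine identity is checked in Lemma~\ref{lem:agree} of the appendix.
\end{rem}

\begin{rem}
For $p=2$ there are other ways to shorten the original proof. One can pair $-\nub\cdot\Gp u$ with $u$, which produces a two-point energy, and then invoke a Poincar\'e--Friedrichs inequality such as \cite[Lemma 2.7]{FKV}. One can also start from the Fourier description of the energy space in \cite{HMT} and a lower bound for the symbol. Each route needs an auxiliary estimate with its own proof, and a passage from smooth functions to the distributional gradient. The argument above needs no such passage, because the operator is only ever applied to a test function.
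\end{rem}

\section{Application: the size of the Poincar\'e constant}\label{sec:application}

Let $\Pi_p(w)$ be the smallest constant such that $\|u\|_{L^p(\Om)}\le\Pi_p(w)\|\Gd u\|_{L^p(\R^d;\R^d)}$ on $\Swp$. For radial kernels its size is determined by the single number $M_w$ in \eqref{eq:kernel}.

\begin{coro}[Dependence on the kernel]\label{cor:size}
There is a constant $c_\Om>0$, depending only on $\Om$, such that for every radial $w$ satisfying \eqref{eq:kernel}, every unit vector $\nub$ and every $1\le p\le\infty$,
\[
\frac{c_\Om}{M_w}\le\Pi_p(w)\le\frac{4d\max(1,\ell)}{M_w}.
\]
In particular, a family of radial kernels satisfies a uniform Poincar\'e inequality on $\Om$ if and only if $M_w$ is bounded away from zero on the family.
\end{coro}

\begin{proof}
For $\zb\in\Hn\setminus\{\bm0\}$ we have $0\le\zb\cdot\nub/|\zb|\le1$, and therefore
\[
\min\Bigl(1,\frac{\zb\cdot\nub}{\ell}\Bigr)\ge\frac{\zb\cdot\nub}{|\zb|}\,\frac{\min(1,|\zb|)}{\max(1,\ell)} .
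\]
The mean of $\max(\bm\theta\cdot\nub,0)^2$ over unit vectors $\bm\theta$ is $1/(2d)$. As $w$ is radial, it follows that $m\ge M_w/(2d\max(1,\ell))$. Theorem~\ref{thm:main} now gives the upper bound.

For the lower bound, fix a nonzero $v\in C_c^\infty(\Om)$ and a constant $A$ such that $|v(\xb+\zb)-v(\xb)|\le A\min(1,|\zb|)$ for all $\xb,\zb$. For each $\zb$ this difference vanishes outside a set of measure at most $2|\Om|$, so
\[
\|v(\cdot+\zb)-v\|_{L^p(\R^d)}\le2A|\Om|^{1/p}\min(1,|\zb|).
\]
By Lemma~\ref{lem:agree}, $v\in\Swp$ and $\|\Gd v\|_{L^p}\le A|\Om|^{1/p}M_w$. H\"older's inequality gives $\|v\|_{L^p}\ge|\Om|^{1/p-1}\|v\|_{L^1}$. Hence we may take $c_\Om=\|v\|_{L^1}/(A|\Om|)$.
\end{proof}

\begin{rem}
Let $w$ be a radial kernel satisfying \eqref{eq:kernel}. The rescaled kernels $w_\delta(\zb)=\delta^{-d-1}w(\zb/\delta)$ have
\[
M_{w_\delta}=\int_{\R^d}\min(\delta^{-1},|\zb|)\,w(\zb)\,d\zb\ge M_w,\qquad 0<\delta\le1,
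\]
so the Poincar\'e constant stays bounded in the local limit. It also stays bounded along radial kernels $w_n\nearrow w$, since $M_{w_n}\nearrow M_w$. Limits of these two kinds are treated by compactness, for $p=2$, in \cite{HMT}. For the fractional kernels $\alpha(1-\alpha)|\zb|^{-d-\alpha}$, the number $M_w$ equals the area of the unit sphere, so the constant is uniform in $\alpha\in(0,1)$.
\end{rem}

\section{Conclusion}\label{sec:conclusion}

The Poincar\'e inequality for the half-ball gradient follows from two properties of the operator: it commutes with translations, and its component along $\nub$ is a nonnegative combination of forward differences. The singularity of the kernel, its tail and the regularity of the boundary do not enter. The explicit constant can be used in the applications of \cite[Section 6]{HanTian}. For instance, it makes the smallness condition on the velocity field in their convection--diffusion problem checkable.

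Translation invariance is essential to our argument, which therefore does not reach the position-dependent kernels of \cite{Foss}. We also use that $u$ vanishes outside $\Om$, so the inequality of Neumann type asked for in \cite{HanTian} is not addressed here.

\appendix
\section{Pointwise and distributional gradients}

The following standard fact (compare \cite[Corollaries 2.1 and 4.1]{HanTian}) is not used in the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:agree}
Let $u\in L^p(\R^d)$ vanish outside $\Om$, and suppose that
\[
I:=\int_{\Hn}\|u(\cdot+\zb)-u\|_{L^p(\R^d)}\,w(\zb)\,d\zb<\infty,
\]
as is always the case when $w\in L^1(\R^d)$. Then $\Gd u=\Gp u$ and $\|\Gp u\|_{L^p(\R^d;\R^d)}\le I$.
\end{lem}

\begin{proof}
By Minkowski's integral inequality, \eqref{eq:grad} converges absolutely for almost every $\xb$, and $\|\Gp u\|_{L^p}\le I$. For $\phib\in C_c^\infty(\R^d;\R^d)$, Fubini's theorem and a translation in $\xb$ give
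\begin{align*}
\int_{\R^d}\Gp u\cdot\phib\,d\xb
&=\int_{\Hn}w(\zb)\frac{\zb}{|\zb|}\cdot\int_{\R^d}u(\xb)\bigl(\phib(\xb-\zb)-\phib(\xb)\bigr)\,d\xb\,d\zb\\
&=-\int_{\R^d}u\,\Dm\phib\,d\xb .
\end{align*}
The first exchange of integrals is justified by $I<\infty$, and the second by $u\in L^1(\R^d)$ and \eqref{eq:kernel}.
\end{proof}

\end{document}
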